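# FINDING DISJOINT SURFACES IN 3-MANIFOLDS IS HARD

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A basic question about a compact connected 3-manifold $M$ is how many disjoint cuts it can sustain without falling apart. Call non-empty properly embedded surfaces $S_1,\dots,S_n$ *independent* if they are disjoint and $M-(S_1\cup\dots\cup S_n)$ is connected. The surfaces may be 1-sided. Let $s(M)$ be the largest number of independent surfaces in $M$. The largest number of independent 2-sided surfaces is the *cut number* $c(M)$.

Lackenby [13] showed that, for an orientable 3-manifold with non-empty boundary containing no spheres, a simple condition on mod 2 homology decides whether $s(M)\ge 2$. For a link exterior, this holds exactly when the link has at least three components, or has two components with even linking number. (The two-component case is due to Hillman [8].) He left two questions open. When does a 3-manifold contain $n\geq 3$ independent surfaces (Question 7.3 in [13])? And can the two surfaces in his theorem be chosen to be essential (Question 7.1)?

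Our main result shows that, unless P = NP, the first question has no answer that can be checked efficiently, even for link exteriors.

**Theorem 1.1.** *For each fixed $n\ge 3$, it is NP-hard to decide, given a link diagram, whether the exterior of the link contains $n$ independent surfaces.*

This follows from a stronger statement, which also deals with 2-sided surfaces. An instance of ONE-IN-THREE SAT consists of Boolean variables $1,\dots,m$ and a non-empty list of 3-element sets of variables, called clauses. A solution is a truth assignment in which each clause contains exactly one true variable. Deciding whether a solution exists is NP-complete [17].

**Theorem 1.2.** *There is an algorithm that takes an instance of ONE-IN-THREE SAT with $m$ variables and an integer $n\ge2$, and produces a diagram of a slice link with $n(m+1)$ components, whose exterior $X$ has the following properties.*

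*(i) If the instance has a solution, then $s(X)\ge c(X)\ge n$.*

*(ii) If it has no solution, then $s(X)\le 2$ and $c(X)\le 1$.*

*The running time is polynomial in $n$ and the size of the instance. Both (i) and (ii) also hold for the closed manifold obtained by zero surgery on the link.*

**Corollary 1.3.** *For each fixed $n\ge2$, it is NP-hard to decide whether a link exterior, or a closed orientable triangulated 3-manifold, has cut number at least $n$. For each $\epsilon>0$, it is NP-hard to approximate either $s$ or $c$ to within a factor $k^{1-\epsilon}$ on exteriors of $k$-component links.*

So the restriction to two surfaces in [13] cannot be removed. Neither can the assumption that the boundary is non-empty.

**Theorem 1.4.** *It is NP-complete to decide whether a closed orientable triangulated 3-manifold contains two independent surfaces.*

The second question has a negative answer, even when independent surfaces are plentiful.

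**Theorem 1.5.** *For each $n\geq 2$, there is a compact orientable 3-manifold $M$, with boundary a torus and hyperbolic interior, that contains $n$ independent surfaces but does not contain two independent essential surfaces. The exterior of the $(2,8)$ torus link contains two independent surfaces, but does not contain two independent essential ones.*

Several problems about surfaces in 3-manifolds are known to be NP-hard, by work of Agol, Hass and Thurston [1], Burton, de Mesmay and Wagner [3] and Lackenby [14]. These ask for a surface with bounded or prescribed Euler characteristic, whereas here the topology of the surfaces is unrestricted. Closer in spirit is the theorem of Kuperberg and Samperton [12] that it is NP-complete to detect a surjection from a 3-manifold group onto a fixed non-abelian finite simple group. Elder, Shen and Weiß [5] proved NP-completeness of epimorphism testing from arbitrary finitely presented groups to virtually cyclic groups. The cut number is computable, by work of Razborov [16], and Harvey [6] showed that it can be 1 when the first Betti number is arbitrarily large.

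The paper is organised as follows. In Section 2, we translate the problem into group theory. In Section 3, we encode an instance of ONE-IN-THREE SAT in a group defined by commutation relations. The difficulty here is that equations in groups have many degenerate solutions, and we must ensure that none of these has large image. In Section 4, we impose the relations on a link group by tying the unlink into copies of a handlebody discovered by Jaco [9]. This proves Theorems 1.1 and 1.2 and Corollary 1.3. In Section 5, we prove Theorem 1.4, using a 4-manifold whose twisted intersection forms are definite. In Section 6, we prove Theorem 1.5 using Hatcher's theorem on boundary curves. In Section 7, we record what remains open.

## 2. Surfaces and free products

Let $F_n$ be the free group of rank $n$, and let $W_n$ be the free product of $n$ copies of $\mathbb Z_2$.

**Proposition 2.1.** *Let $M$ be a compact connected 3-manifold.*

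*(i) If $s(M)\ge n$, then $\pi_1(M)$ surjects onto $W_n$.*

*(ii) $c(M)\ge n$ if and only if $\pi_1(M)$ surjects onto $F_n$.*

*(iii) $s(M)\ge2$ if and only if $H_1(M;\mathbb Q_\chi)\ne0$ for some non-trivial homomorphism $\chi\colon\pi_1(M)\to\{\pm1\}$.*

Here $\mathbb Q_\chi$ denotes rational coefficients twisted by $\chi$.

*Proof.* For (i), send a loop to the word that lists the surfaces it crosses. A generic homotopy changes this word by inserting and deleting squares of generators, so we obtain a homomorphism to $W_n$. As the complement of the surfaces is connected, each generator is in the image.

Part (ii) is a theorem of Jaco [10].

By Corollary 2.2 and Theorem 3.1 of [13], $s(M)\ge2$ if and only if some connected double cover has larger first Betti number than $M$. The cover determined by $\chi$ has rational first homology $H_1(M;\mathbb Q)\oplus H_1(M;\mathbb Q_\chi)$. This gives (iii). $\square$

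From now on, we write $W=W_3$. We use the following standard facts about this free product.

- It contains a copy of $F_2$.
- The kernel $W'$ of its abelianisation $W\to\mathbb Z_2^3$ is free.
- The centraliser of each non-trivial element is isomorphic to $\mathbb Z$ or $\mathbb Z_2$. Hence so is each non-trivial abelian subgroup, and commuting is a transitive relation on non-trivial elements.

The next lemma gives a short list of elements of $W'$ that detects whether a subgroup of $W$ is virtually cyclic.

**Lemma 2.2.** *Suppose that $g_1,\dots,g_k$ generate a subgroup of $W$ that is not virtually cyclic. Then some two of the elements $g_i^2$ and $(g_ig_j)^2$ do not commute.*

*Proof.* Suppose that they all commute. We may assume that each $g_i$ is non-trivial. If all these squares are trivial, then the $g_i$ are commuting involutions and generate a finite group. So some of the squares are non-trivial. These have infinite order, and they share an axis $A$ in the Bass–Serre tree of $W$. Every $g_i$ or $g_ig_j$ of infinite order also has axis $A$.

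Some $g_j$ preserves $A$. This is clear if some $g_j$ has infinite order. Otherwise they are all involutions, and some $g_jg_l$ has infinite order. Then $g_j$ conjugates this product to its inverse, and so preserves $A$.

Now consider any $g_i$. If $g_i$ or $g_ig_j$ has infinite order, then $g_i$ preserves $A$. If not, then $g_i^2=(g_ig_j)^2=1$, and so $g_i$ conjugates $g_j$ to its inverse. When $g_j$ has infinite order, this implies that $g_i$ preserves $A$. When $g_j$ is an involution, it implies that $g_i=g_j$.

So the whole subgroup preserves $A$. Edge stabilisers are trivial, and therefore the subgroup is virtually cyclic, which is a contradiction. $\square$

## 3. Encoding satisfiability in a group

Fix an instance of ONE-IN-THREE SAT with $m$ variables. Let $e_0,e_1,\dots,e_m$ be the standard basis of $\mathbb Z^{m+1}$. Let $\mathcal P$ consist of the following ordered pairs of vectors:

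(a) $(e_i,\ e_0-e_i)$, for $1\le i\le m$;

(b) $(e_i-e_j,\ e_0-e_i-e_j)$, for $1\le i<j\le m$;

(c) $(e_i,\ e_j)$ and $(e_0,\ e_0-e_i-e_j-e_l)$, for each clause $\{i,j,l\}$ with $i<j<l$.

The pairs in (b) place no restriction on a truth assignment. Their purpose is to exclude degenerate solutions.

**Lemma 3.1.** *(i) If the instance has a solution, then there is a homomorphism $f\colon\mathbb Z^{m+1}\to\mathbb Z$ such that $f(e_0)=1$ and $f(u)f(v)=0$ for all $(u,v)\in\mathcal P$.*

*(ii) Suppose that $f,g\colon\mathbb Z^{m+1}\to\mathbb Z_2$ are non-zero homomorphisms such that*
$$f(u)g(v)=g(u)f(v)=0\qquad\text{for all }(u,v)\in\mathcal P.$$
*Then the instance has a solution.*

*Proof.* For (i), let $f(e_i)$ be $1$ if variable $i$ is true and $0$ otherwise. The conditions from (a) and (c) clearly hold. Those from (b) hold because two elements of $\{0,1\}$ are either equal or have sum $1$.

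For (ii), let $w$ be any vector of the form $e_i$ or $e_i+e_j$, with $i,j\ge1$ distinct. Reducing (a) and (b) mod 2 gives
$$f(w)\,g(e_0)=f(w)\,g(w)=f(e_0)\,g(w).\tag{1}$$

Suppose that $f(e_0)=0$. Since $f$ is non-zero, $f(e_i)=1$ for some $i\ge1$. Then (1) gives $g(e_0)=g(e_i)=0$. Since $g$ is non-zero, $g(e_j)=1$ for some $j\ge1$ with $j\neq i$, and then (1) gives $f(e_j)=0$. But now $f$ and $g$ both take the value $1$ on $e_i+e_j$, which contradicts (1).

So $f(e_0)=1$, and by symmetry $g(e_0)=1$. Then (1) implies that $f=g$. Declare variable $i$ to be true when $f(e_i)=1$. By (c), each clause contains an odd number of true variables, and does not contain three. $\square$

Now fix $n\ge2$. Let $F$ be the free group on the $n(m+1)$ generators $x_{a,i}$, where $1\le a\le n$ and $0\le i\le m$. For $u=(u_0,\dots,u_m)\in\mathbb Z^{m+1}$, write
$$x_a^u=x_{a,0}^{u_0}\cdots x_{a,m}^{u_m}.$$
Let $R\subset F$ consist of all the commutators
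$$[x_{a,i},x_{a,j}]\qquad\text{and}\qquad[x_a^u,x_b^v],\quad\text{where }a\ne b\text{ and }(u,v)\in\mathcal P.$$
Let $Q\subset F$ consist of the elements $x^2$ and $(xy)^2$, where $x$ and $y$ are generators. Define
$$\Gamma=\langle\, x_{a,i}\mid [r,q]=1\text{ for all }r\in R,\ q\in Q\,\rangle.$$
This presentation has polynomial size. Each relation says that two words commute, and every exponent sum in these two words is even. These are the relations that we will be able to impose on a link group.

**Proposition 3.2.** *If the instance has a solution, then $\Gamma$ surjects onto $F_n$. If it has no solution, then every homomorphism $\Gamma\to W$ has virtually cyclic image.*

*Proof.* Suppose that there is a solution, and let $f$ be as in Lemma 3.1 (i). Let $y_1,\dots,y_n$ be a basis of $F_n$, and send $x_{a,i}$ to $y_a^{f(e_i)}$. This kills every element of $R$, and so defines a homomorphism on $\Gamma$. It is surjective because $f(e_0)=1$.

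Now suppose that $\rho\colon\Gamma\to W$ has image that is not virtually cyclic. By Lemma 2.2, some two elements of $\rho(Q)$ do not commute. Each $\rho(r)$, for $r\in R$, commutes with both. As commuting is transitive on non-trivial elements, $\rho(r)=1$.

Hence the subgroup $A_a$ generated by $\rho(x_{a,0}),\dots,\rho(x_{a,m})$ is abelian, and $u\mapsto\rho(x_a^u)$ is a surjective homomorphism $\mathbb Z^{m+1}\to A_a$. The image of $\rho$ is not abelian, so there are $a\ne b$ such that $A_a$ and $A_b$ do not commute. By transitivity, no non-trivial element of $A_a$ commutes with a non-trivial element of $A_b$.

Each of $A_a$ and $A_b$ is isomorphic to $\mathbb Z$ or $\mathbb Z_2$. So we have surjections
$$f\colon\mathbb Z^{m+1}\to A_a\to\mathbb Z_2,\qquad g\colon\mathbb Z^{m+1}\to A_b\to\mathbb Z_2.$$
For $(u,v)\in\mathcal P$, the elements $\rho(x_a^u)$ and $\rho(x_b^v)$ commute. So one of them is trivial, and $f(u)g(v)=0$. Exchanging $a$ and $b$ gives $g(u)f(v)=0$. By Lemma 3.1 (ii), the instance has a solution. $\square$

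## 4. Constructing the link

We need a piece of 3-manifold that looks like a handlebody to homology, but looks abelian to free groups. Jaco [9] proved that *there is a genus two handlebody in $S^3$ whose exterior $Y_0$ has fundamental group admitting no surjection onto $F_2$.* Equivalently, every homomorphism from $\pi_1(Y_0)$ to a free group has cyclic image.

View this handlebody as a ball with two 1-handles attached. We may identify the closure of the complement of the ball with $D^2\times I$ in such a way that the 1-handles form a framed 2-component string link $J_0$, with exterior $Y_0$. Let $J$ be obtained by stacking $J_0$ and its reflection in the top disc. Then $J$ is concordant to the trivial framed string link. In particular, its linking number and framings are zero.

Let $Y$ be the exterior of $J$. Let $V$ be the exterior of the trivial 2-component string link, which is a genus two handlebody. The framings identify $\partial Y$ with $\partial V$.

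**Lemma 4.1.** *(i) The homomorphisms $H_1(\partial V)\to H_1(V)$ and $H_1(\partial Y)\to H_1(Y)$ are surjective and have the same kernel. They therefore identify $H_1(V)$ with $H_1(Y)$.*

*(ii) Every homomorphism from $\pi_1(Y)$ to a free group has cyclic image.*

*Proof.* Both $H_1(V)$ and $H_1(Y)$ are freely generated by the meridians of the two strings. In both, the longitudes are zero, because the linking numbers and framings vanish. This gives (i).

The manifold $Y$ consists of two copies of $Y_0$, glued along a twice-punctured disc $P$ that carries the first homology of each. A homomorphism to a free group is abelian on each copy of $\pi_1(Y_0)$. So each copy has the same cyclic image as $\pi_1(P)$, which gives (ii). $\square$

The operation used in the next proof is known as infection by a string link (see [4]).

**Proposition 4.2.** *Let*
$$\Gamma=\langle x_1,\dots,x_k\mid[u_1,v_1],\dots,[u_t,v_t]\rangle,$$
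*where every exponent sum in each of the words $u_j$ and $v_j$ is even. Then one can construct, in polynomial time, a diagram of a $k$-component slice link with exterior $X$ that has the following property. There is a surjection $\theta\colon\pi_1(X)\to\Gamma$ that kills the longitudes, and every homomorphism $\pi_1(X)\to W$ factors through $\theta$.*

*Proof.* We first draw a $k$-component unlink $U$ in a suitable position. Place disjoint balls $B_1,\dots,B_t$ in a row. Through $B_j$, run two straight horizontal tubes, side by side. Through the first tube, run one straight strand for each letter of $u_j$, in order, and do the same for $v_j$ in the second tube. From each strand hang a vertical rectangle, whose other three sides lie outside the balls.

Below all this, place $k$ oriented discs. If a rectangle corresponds to the letter $x_i^{\pm1}$, join its bottom side to the $i$th disc by a band. Give the band a half twist if necessary, so that the induced orientation of the rectangle records the sign of the letter. We may take the bands to be disjoint, and to cross each other a bounded number of times per pair in the projection. The result is $k$ disjoint embedded discs. Let $U$ be their boundary, and let $X_0$ be its exterior.

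Recording the intersections of a loop with these discs identifies $\pi_1(X_0)$ with the free group on $x_1,\dots,x_k$. Let $V_j$ be the copy of $V$ obtained by removing the two tubes from $B_j$. Its fundamental group is generated by loops encircling the two tubes. When these are based from above, they represent $u_j$ and $v_j$.

Now tie the two tubes in each $B_j$ into the framed string link $J$, carrying the strands with them. Let $L$ be the resulting link. Since $J$ is fixed, its diagram has polynomial size and can be drawn in polynomial time. Taking parallel copies of a concordance from $J$ to the trivial framed string link gives a concordance from $L$ to $U$. So $L$ is slice.

Let $Z$ be the closure of $X_0-\bigcup V_j$. Then the exterior of $L$ is
$$X=Z\cup Y_1\cup\dots\cup Y_t,$$
where $Y_j$ is a copy of $Y$ attached in place of $V_j$. By Lemma 4.1 (i) and Mayer–Vietoris, there is an isomorphism $H_1(X)\cong H_1(X_0)$, compatible with the inclusions of $Z$ and with the identifications $H_1(Y_j)\cong H_1(V_j)$. In particular, the longitudes of $L$ and $U$ are the same curves in $\partial Z$.

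We define $\theta$ using van Kampen's theorem. On $\pi_1(Z)$, it is the composition $\pi_1(Z)\to\pi_1(X_0)\to\Gamma$. This kills the longitudes. It is surjective, because each $V_j$ is a regular neighbourhood of a graph. The image of $\pi_1(V_j)$ in $\Gamma$ is abelian, and so on $\pi_1(Y_j)$ we may define $\theta$ to be
$$\pi_1(Y_j)\to H_1(Y_j)\cong H_1(V_j)\to\Gamma.$$
These definitions agree on $\pi_1(\partial Y_j)$.

Finally, let $\rho\colon\pi_1(X)\to W$ be any homomorphism. Since the exponent sums of $u_j$ and $v_j$ are even, the map $H_1(V_j)\to H_1(X_0;\mathbb Z_2)$ is zero. Hence so is $H_1(Y_j)\to H_1(X;\mathbb Z_2)$. Therefore $\rho(\pi_1(Y_j))$ lies in the free group $W'$, and by Lemma 4.1 (ii) it is cyclic.

So the restriction of $\rho$ to $\pi_1(Y_j)$ factors through $H_1(Y_j)$. By Lemma 4.1 (i), $\rho$ kills every curve on $\partial V_j$ that bounds a disc in $V_j$. Thus $\rho|\pi_1(Z)$ extends over $\pi_1(X_0)$. The extension is abelian on each $\pi_1(V_j)$, because $\pi_1(\partial V_j)$ surjects onto this group. It therefore induces a homomorphism $\bar\rho\colon\Gamma\to W$.

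The homomorphisms $\rho$ and $\bar\rho\theta$ agree on $\pi_1(Z)$. On $\pi_1(Y_j)$, they both factor through $H_1(Y_j)$, which is generated by curves in $\partial Y_j$. So they agree there too. $\square$

*Proof of Theorem 1.2.* Apply Proposition 4.2 to the group $\Gamma$ of Section 3. If the instance has a solution, then $\pi_1(X)$ surjects onto $F_n$ by Proposition 3.2, and so $c(X)\ge n$.

If it has no solution, then every homomorphism $\pi_1(X)\to W$ has virtually cyclic image. So $\pi_1(X)$ surjects onto neither $W$ nor its subgroup $F_2$. By Proposition 2.1, $s(X)\le2$ and $c(X)\le1$.

Since $\theta$ kills the longitudes, the fundamental group of the zero surgery is a quotient of $\pi_1(X)$ that still surjects onto $\Gamma$. So the same argument applies to it. $\square$

*Proof of Theorem 1.1 and Corollary 1.3.* The statements for fixed $n$ follow at once from Theorem 1.2. For closed manifolds, note that a triangulation of the zero surgery can be built from the diagram in polynomial time.

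For the statement about approximation, take $n=(3(m+1))^{\lceil1/\epsilon\rceil}$, which is polynomial in $m$. The link has $k=n(m+1)$ components, and $k^{1-\epsilon}\le n/3$. So an approximation within a factor $k^{1-\epsilon}$ distinguishes values that are at least $n$ from values that are at most $2$. $\square$

## 5. Two surfaces in a closed 3-manifold

In this section, we prove Theorem 1.4. The problem lies in NP by Proposition 2.1 (iii). The certificate is a mod 2 cocycle representing $\chi$, and $H_1(M;\mathbb Q_\chi)$ is then computed by linear algebra.

To prove hardness, we start with the following way of transferring twisted homology from a 2-complex to a 3-manifold.

**Proposition 5.1.** *Let $K$ be the 2-complex of a presentation $\langle x_1,\dots,x_m\mid r_1,\dots,r_t\rangle$ in which every exponent sum of each relator is zero. Then one can construct, in polynomial time, a closed orientable triangulated 3-manifold $M$ admitting a map $M\to K$ that induces isomorphisms*
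$$H_1(M;\mathbb Z_2)\cong H_1(K;\mathbb Z_2)\qquad\text{and}\qquad H_1(M;\mathbb Q_\chi)\cong H_1(K;\mathbb Q_\chi)$$
*for every $\chi\colon\pi_1(K)\to\{\pm1\}$.*

*Proof.* Let $\Sigma$ be a disc with $m$ holes. Draw a link diagram on $\Sigma$ whose components $\gamma_1,\dots,\gamma_t$ represent the relators. We may do this with a polynomial number $\kappa$ of crossings. View the link as lying in $\Sigma\times I\times\{1\}$, in the boundary of $\Sigma\times I\times I$.

Attach a 2-handle along each $\gamma_j$, using the vertical framing with $N_j$ positive twists added. Let $E$ be the resulting 4-manifold, and let $M=\partial E$. Then $E$ is homotopy equivalent to $K$.

The $\gamma_j$ are null-homologous, and so the 2-handles give a basis of $H_2(E;\mathbb Z)$. Increasing $N_j$ by one adds one to the $j$th diagonal entry of the intersection matrix and changes no other entry. So we may choose $N_1,\dots,N_t\in\{\kappa+1,\kappa+2\}$ in turn, so that every leading principal minor is odd. The mod 2 intersection form is then non-singular. As the diagram and the framings have polynomial size, $M$ can be triangulated in polynomial time.

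We claim that the intersection form on $H_2(E;\mathbb Q_\chi)$ is definite. An element of this group is a combination of 2-handles, with coefficients $\xi_j\in\mathbb Q$, such that the twisted 1-cycle $z=\sum\xi_j\gamma_j$ is null-homologous in $\Sigma\times I$. Its self-intersection is the twisted linking number of $z$ with its framed push-off. Now $z$ bounds a twisted 2-chain consisting of the vertical annuli below the $\gamma_j$, with coefficients $\xi_j$, together with a 2-chain in $\Sigma\times\{0\}$. Push $z$ upwards, and then insert the added twists. The result meets this chain once for each added twist and once for each crossing. So the self-intersection is
$$\sum_jN_j\xi_j^2+\sum_{\text{crossings}}\pm\,\xi_i\xi_j,$$
where $\gamma_i$ and $\gamma_j$ are the curves at the crossing. The second sum has absolute value at most $\kappa\sum\xi_j^2$. As each $N_j>\kappa$, the claim follows.

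With coefficients in either $\mathbb Z_2$ or $\mathbb Q_\chi$, consider the exact sequence
$$H_2(E)\to H_2(E,M)\to H_1(M)\to H_1(E)\to H_1(E,M).$$
By Poincaré duality, the first map is the adjoint of the intersection form, and so is an isomorphism. The last group is isomorphic to $H^3(E)$, which is zero. Hence $H_1(M)\to H_1(E)$ is an isomorphism. $\square$

*Proof of Theorem 1.4.* Take an instance of ONE-IN-THREE SAT with $m\ge3$ variables. Form a presentation with generators $x_1,\dots,x_m$. For each clause $\{i,j,l\}$ and each commutator $w=[x_a,x_b]$ of two generators, include the relator
$$(x_iwx_i^{-1})\,(x_jwx_j^{-1})\,(x_lwx_l^{-1})\,w^{-1}.$$
Let $K$ be its 2-complex, and let $M$ be given by Proposition 5.1.

The homomorphisms $\chi\colon\pi_1(M)\to\{\pm1\}$ correspond to those on $\pi_1(K)$. These correspond to truth assignments, where variable $i$ is true when $\chi(x_i)=-1$. The trivial homomorphism is not a solution.

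Let $\chi$ be non-trivial. The twisted first homology of the 1-skeleton of $K$ has dimension $m-1>0$. It is spanned by the classes $[w]$ of the commutators $w=[x_a,x_b]$, because $H_1(\mathbb Z^m;\mathbb Q_\chi)=0$. The relator displayed above represents
$$\big(\chi(x_i)+\chi(x_j)+\chi(x_l)-1\big)\,[w].$$
The coefficient vanishes precisely when exactly one variable of the clause is true. So if $\chi$ is a solution, all the relators represent zero, and $H_1(K;\mathbb Q_\chi)\ne0$. If some clause fails, then its relators kill every $[w]$, and $H_1(K;\mathbb Q_\chi)=0$.

By Propositions 5.1 and 2.1 (iii), $s(M)\ge2$ if and only if the instance has a solution. $\square$

## 6. Essential surfaces

We use the definition from [13]. A 2-sided surface in an orientable 3-manifold is *essential* if it is incompressible, boundary-incompressible and has no boundary-parallel component. A 1-sided surface is *essential* if the frontier of its regular neighbourhood is. Essential surfaces are $\pi_1$-injective.

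They also have the following two weaker properties, which refer only to embedded discs. A surface $S$ in $M$ is *geometrically incompressible* if, whenever a disc $D$ satisfies $D\cap S=\partial D$, the curve $\partial D$ bounds a disc in $S$. It is *geometrically boundary-incompressible* if, whenever a disc $D$ meets $S$ and $\partial M$ in complementary arcs of $\partial D$, the arc $D\cap S$ cuts off a disc from $S$.

If two surfaces are independent and essential, then so is a component of the first together with a component of the second. So we may assume that our surfaces are connected.

We begin with the second statement of Theorem 1.5.

**Proposition 6.1.** *The exterior $X$ of the $(2,8)$ torus link contains two independent surfaces, but does not contain two independent essential surfaces.*

*Proof.* The linking number is $4$, and so $s(X)\ge2$ by Corollary 1.2 of [13].

The manifold $X$ is Seifert fibred over an annulus, with one exceptional fibre, which has order $4$. Suppose that $S$ is a connected 1-sided essential surface. The frontier of its regular neighbourhood $N(S)$ is connected, separating and essential, and so can be made horizontal or vertical. The fibres can be coherently oriented, and so a connected horizontal surface is non-separating. Hence the frontier is vertical, and $N(S)$ is a union of fibres. There is no Klein bottle in $S^3$, and so $S$ is a Möbius band. Then $N(S)$ is a solid torus containing an exceptional fibre of order $2$, which is impossible.

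So two independent essential surfaces would be 2-sided, and would give a surjection $\pi_1(X)\to F_2$. This must kill the regular fibre, which is central. But the quotient of $\pi_1(X)$ by the fibre is $\mathbb Z*\mathbb Z_4$, whose first Betti number is $1$. $\square$

The hyperbolic examples are obtained by Dehn filling. Let $N$ be a compact orientable 3-manifold with hyperbolic interior and boundary tori $T_0,\dots,T_n$. A subspace of $H_1(\partial N;\mathbb R)$ is *isotropic* if the intersection form vanishes on it. We identify a slope on $T_i$ with a line in $H_1(T_i;\mathbb R)$.

The following is Hatcher's theorem [7], in the normal surface form used by Jaco and Sedgwick [11]. We recall the argument, since we need it for 1-sided surfaces.

**Lemma 6.2.** *There is a finite set $\mathcal L$ of isotropic subspaces of $H_1(\partial N;\mathbb R)$ with the following property. Let $S$ be a geometrically incompressible and geometrically boundary-incompressible surface in $N$, with no sphere or disc components. Then $\partial S$ can be oriented, coherently on each torus, so that the boundary classes of the components of $S$ all lie in one member of $\mathcal L$.*

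*Proof.* Fix a triangulation of $N$ with one vertex on each boundary torus, and isotope $S$ into normal form. Its boundary curves are essential. So on each torus they omit one of the three normal arc types, and are carried by one of three oriented train tracks. Hence $S$ is carried by one of finitely many branched surfaces, each built from normal disc types and each with oriented boundary track.

Place two surfaces carried by one such branched surface in general position, keeping them transverse to the fibres of its fibred neighbourhood. Orient their boundaries by the track. Since $N$ is orientable, the two ends of each arc of intersection contribute opposite signs to the intersection number of the boundaries. This does not use an orientation of either surface. So the boundary classes of the surfaces carried span an isotropic subspace. $\square$

**Lemma 6.3.** *Let $\Lambda$ be an isotropic subspace of $\bigoplus_{i=1}^nH_1(T_i;\mathbb R)$. Then the tuples of lines $\ell_i\subset H_1(T_i;\mathbb R)$ such that $\Lambda\cap(\ell_1\oplus\dots\oplus\ell_n)=0$ form a dense open subset of $(\mathbb RP^1)^n$.*

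*Proof.* The complementary set is algebraic, so it suffices to find one such tuple. Since $\Lambda$ is isotropic, it does not contain $H_1(T_1;\mathbb R)$. So we may choose $\ell_1$ with $\Lambda\cap\ell_1=0$. The vectors of $\Lambda$ whose first coordinate lies in $\ell_1$ project injectively onto an isotropic subspace of $\bigoplus_{i\ge2}H_1(T_i;\mathbb R)$. Now apply induction to this subspace. $\square$

A 1-sided surface can meet a filling torus in curves whose slope is not the filling slope (compare [2]). The next lemma says that, for an essential surface, the discrepancy is small.

**Lemma 6.4.** *Let $M$ be obtained from $N$ by attaching solid tori $V_1,\dots,V_n$ to $T_1,\dots,T_n$, with meridional slopes $\sigma_1,\dots,\sigma_n$. Suppose that $M$ has hyperbolic interior, and let $S$ be an essential surface in $M$ with no sphere or disc components. Then $S$ can be isotoped so that*

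*(i) $S\cap N$ is geometrically incompressible and geometrically boundary-incompressible in $N$;*

*(ii) for $i\geq 1$, the curves of $S\cap T_i$ are essential, and their slope has intersection number at most $2$ with $\sigma_i$.*

*Proof.* Consider positions of $S$ in which each $S\cap V_i$ is either a possibly empty collection of meridian discs, or a single Möbius band whose boundary winds twice along $V_i$. Such positions exist, and they satisfy (ii). Choose one with the fewest meridian discs, and let $S'=S\cap N$.

Suppose that $D$ is a compression disc for $S'$. Then $\partial D$ bounds a disc $D'$ in $S$, and $D'$ must contain a meridian disc. As $M$ is irreducible, replacing $D'$ by $D$ is an isotopy of $S$. It reduces the number of meridian discs, which is a contradiction.

Now suppose that $D$ is a boundary-compression disc for $S'$, and let $\beta=D\cap\partial N$. If $\beta$ lies in $T_0$, then we argue in the same way, using the boundary-incompressibility of $S$ and the boundary-irreducibility of $M$. So $\beta$ lies in an annulus of $T_i$ cut along $S\cap T_i$, for some $i\ge1$. It must span this annulus, since otherwise $D$ would give a compression disc for $S'$. Isotope $S$ across $D$. This adds to $S\cap V_i$ a band along $\beta$. There are three cases.

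*Case 1. $S\cap V_i$ consisted of at least two discs.* The band joins two of them to form a boundary-parallel disc, which we push out of $V_i$. This reduces the number of meridian discs.

*Case 2. $S\cap V_i$ was one disc.* It becomes a Möbius band whose boundary winds twice along $V_i$. Again, this reduces the number of meridian discs.

*Case 3. $S\cap V_i$ was a Möbius band.* It becomes a once-punctured Klein bottle. This has non-abelian fundamental group, whose image in $\pi_1(M)$ is cyclic. As $S$ is $\pi_1$-injective, the boundary of the punctured Klein bottle bounds a disc in $S$. So $M$ contains a $\pi_1$-injective Klein bottle, which is impossible in an orientable hyperbolic 3-manifold.

Each case gives a contradiction, and so (i) holds. $\square$

*Proof of Theorem 1.5.* Let $L_1\cup\dots\cup L_n$ be an unlink in $S^3$. By Myers [15], every compact orientable 3-manifold with no spherical boundary components contains a knot whose exterior is hyperbolic. So there is a knot $L_0$ such that the exterior $N$ of $L_0\cup\dots\cup L_n$ is hyperbolic. Let $T_i$ be the boundary torus of $L_i$, with slopes parametrised in the usual way.

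For each $\Lambda\in\mathcal L$, apply Lemma 6.3 to $\Lambda\cap\bigoplus_{i\ge1}H_1(T_i;\mathbb R)$. We obtain non-empty open intervals $I_1,\dots,I_n\subset\mathbb R$ such that
$$\Lambda\cap(\ell_1\oplus\dots\oplus\ell_n)=0\quad\text{whenever }\Lambda\in\mathcal L\text{ and each }\ell_i\text{ has slope in }I_i.\tag{2}$$

If $q>2$, then any slope having intersection number at most $2$ with $p/q$ is finite and lies within $2/q$ of it. So we may choose slopes $\sigma_i=p_i/q_i$, with $p_i$ even and $q_i$ large, such that every slope having intersection number at most $2$ with $\sigma_i$ lies in $I_i$. Let $M$ be obtained by filling $T_1,\dots,T_n$ along these slopes. By Thurston's hyperbolic Dehn surgery theorem, $M$ has hyperbolic interior when the $q_i$ are large.

Now $M$ is the exterior of $L_0$ in a connected sum of $n$ lens spaces, each with fundamental group of even order. Each summand contains a closed connected non-separating surface. These $n$ surfaces are independent, and they remain so when a neighbourhood of $L_0$ is removed. Hence $s(M)\ge n$.

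Suppose that $S_1$ and $S_2$ are connected independent essential surfaces in $M$. Being non-separating, they are not spheres or discs. Position $S_1\cup S_2$ as in Lemma 6.4. Its intersection with $N$ has no sphere or disc components, because $\partial N$ is incompressible. Orient its boundary as in Lemma 6.2, and let $v_j\in H_1(\partial N;\mathbb Z)$ be the class of $\partial(S_j\cap N)$. Then $v_1$ and $v_2$ lie in a common $\Lambda\in\mathcal L$.

Since $S_1$ and $S_2$ are independent, their dual classes in $H^1(M;\mathbb Z_2)$ are linearly independent. The meridians of the link generate $H_1(M;\mathbb Z_2)$, and so these classes remain linearly independent when restricted to $\partial N$. Thus $v_1$ and $v_2$ are linearly independent mod 2, and hence over $\mathbb R$.

On the other hand, $S_1$ and $S_2$ are disjoint, and so their curves on each $T_i$ are parallel. Hence $v_1$ and $v_2$ both lie in a sum of lines $\ell_0\oplus\ell_1\oplus\dots\oplus\ell_n$. For $i\ge1$, we take $\ell_i=\sigma_i$ if the surfaces miss $T_i$. By Lemma 6.4 (ii), $\ell_i$ then has slope in $I_i$ for every $i\geq 1$. Some non-trivial linear combination of $v_1$ and $v_2$ has zero coordinate in $\ell_0$. This is a non-zero element of $\Lambda\cap(\ell_1\oplus\dots\oplus\ell_n)$, which contradicts (2).

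Together with Proposition 6.1, this proves the theorem. $\square$

## 7. Further questions and remarks

### 7.1. Upper bounds and boundary links

The links in Theorem 1.2 are concordant to the unlink, and so their groups have free pro-2 completions (see Theorem 5.4 in [13]). Thus the invariant that detects two independent surfaces takes the same value in cases (i) and (ii) of that theorem.

Theorem 1.1 and Corollary 1.3 give only lower bounds on complexity. We have not shown that these problems lie in NP. Moreover, our links have many more components than the number of surfaces sought, because the truth assignment is recorded in the images of the meridians.

**Question 7.1.** What is the complexity of deciding whether a link is a boundary link? What is the complexity of computing $s$ and $c$ for links with a fixed number of components?

### 7.2. Essential surfaces in hyperbolic link exteriors

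The hyperbolic manifolds in Theorem 1.5 are not link exteriors in $S^3$, and the link in Proposition 6.1 is not hyperbolic. The proof of Theorem 1.5 needs all but one boundary torus to be filled, and so it does not answer the following.

**Question 7.2.** Is there a hyperbolic link in $S^3$, with at least three components, whose exterior does not contain two independent essential surfaces?

## References

1. I. Agol, J. Hass and W. Thurston, *The computational complexity of knot genus and spanning area*, Trans. Amer. Math. Soc. 358 (2006) 3821–3850.
2. L. Bartolini, *Incompressible one-sided surfaces in filled link spaces*, arXiv:0807.4795.
3. B. Burton, A. de Mesmay and U. Wagner, *Finding non-orientable surfaces in 3-manifolds*, Discrete Comput. Geom. 58 (2017) 871–888.
4. T. Cochran, S. Friedl and P. Teichner, *New constructions of slice links*, Comment. Math. Helv. 84 (2009) 617–638.
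5. M. Elder, J. Shen and A. Weiß, *On the complexity of epimorphism testing with virtually abelian targets*, arXiv:2501.05283.
6. S. Harvey, *On the cut number of a 3-manifold*, Geom. Topol. 6 (2002) 409–424.
7. A. Hatcher, *On the boundary curves of incompressible surfaces*, Pacific J. Math. 99 (1982) 373–377.
8. J. Hillman, *Spanning links by nonorientable surfaces*, Quart. J. Math. Oxford Ser. (2) 31 (1980) 169–179.
9. W. Jaco, *A nonretractable cube-with-two-holes*, Michigan Math. J. 18 (1971) 193–196.
10. W. Jaco, *Geometric realizations for free quotients*, J. Austral. Math. Soc. 14 (1972) 411–418.
11. W. Jaco and E. Sedgwick, *Decision problems in the space of Dehn fillings*, Topology 42 (2003) 845–906.
12. G. Kuperberg and E. Samperton, *Computational complexity and 3-manifolds and zombies*, Geom. Topol. 22 (2018) 3623–3670.
13. M. Lackenby, *Finding disjoint surfaces in 3-manifolds*, Geom. Dedicata 170 (2014) 385–401.
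14. M. Lackenby, *Some conditionally hard problems on links and 3-manifolds*, Discrete Comput. Geom. 58 (2017) 580–595.
15. R. Myers, *Simple knots in compact, orientable 3-manifolds*, Trans. Amer. Math. Soc. 273 (1982) 75–91.
16. A. Razborov, *On systems of equations in a free group*, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984) 779–832.
17. T. Schaefer, *The complexity of satisfiability problems*, Proc. 10th ACM Symposium on Theory of Computing (1978) 216–226.
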